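\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\title{\MakeUppercase{Collinear Sets from Shortened Dual Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c and Morin proved that a triangulation with maximum degree $\Delta$ and a dual cycle of length $\ell$ has a collinear set of size $\Omega(\ell/\Delta^4)$. We give a short proof of the stronger bound $\Omega(\ell/\Delta)$. It takes a shortest dual cycle that touches at least $\ell/2$ faces and analyzes it with one application of Euler's Formula and one exchange of two vertices. A separate example shows that some dependence on $\Delta$ is necessary.
\end{abstract}

\section{Introduction}

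Graphs in this paper are finite and simple. A \emph{triangulation} is a plane graph with four or more vertices in which every face is bounded by a triangle. Its \emph{dual} $G^\star$ has a vertex in each face of the triangulation $G$ and an edge crossing each edge of $G$. A set of vertices of a planar graph is \emph{collinear} if some crossing-free straight-line drawing of the graph puts all of them on one line. The \emph{circumference} of a graph is the maximum length of a cycle in it. Section~\ref{sec:proof} contains a short proof of the following result.

\begin{thm}\label{thm:main}
If $G$ is a triangulation with maximum degree $\Delta$ and $G^\star$ has circumference $\ell$, then $G$ has a collinear set of at least $\ell/(270\Delta)$ vertices.
\end{thm}

This implies the main theorem of Dujmovi\'c and Morin \cite{DM}, in which the bound is $\Omega(\ell/\Delta^4)$. Their later survey \cite{survey} records the same bound, and we know of no other proof of it.

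Duals of triangulations are cubic and 3-connected, and long cycles in such graphs have been studied extensively. Tutte \cite{Tutte} found a planar one that is not Hamiltonian, and Gr\"unbaum and Walther \cite{GW} found planar ones with $n$ vertices and circumference $O(n^{0.986})$. Ravsky and Verbitsky \cite{RV} noticed that a large collinear set forces a long dual cycle, so these examples also limit the size of collinear sets.

The first polynomial lower bound on the circumference of 3-connected cubic graphs is due to Jackson \cite{Jackson}. Liu, Yu, and Zhang \cite{LYZ} later obtained $\Omega(n^{0.8})$. Kant and Bodlaender \cite{KB} showed that a planar graph of maximum degree $\Delta$ extends to a triangulation of maximum degree $O(\Delta)$. With these two results, Theorem~\ref{thm:main} gives:

\begin{cor}\label{cor:main}
A planar graph with $n$ vertices and maximum degree $\Delta\ge1$ has a collinear set of size $\Omega(n^{0.8}/\Delta)$.
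\end{cor}

This exceeds the general $\Omega(\sqrt n)$ bound \cite{Bose,Utility} when $\Delta=o(n^{0.3})$, where the earlier range was $\Delta=o(n^{0.075})$. Collinear sets can be drawn on arbitrary prescribed point sets \cite{Free}, so the improvement carries over to untangling and the other applications described in \cite{survey}.

Several ingredients of our proof come from \cite{DM}: the notions of touching and caressing, the rerouting argument in Lemma~\ref{lem:curve}, and the plan of recolouring locally when little is caressed. There, the plan is carried out with two auxiliary trees, a recursive discharging procedure, three grades of bad nodes, and a surgery that must create a caressed face without destroying any. Two changes let us dispense with all of this.

\begin{enumerate}
\item The structural information we need follows from counting the edges of one planar graph (Lemma~\ref{lem:count}).
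\item Our surgery only has to \emph{shorten} the dual cycle while keeping touched faces touched. For this it is enough to exchange the colours of two adjacent vertices (Lemma~\ref{lem:swap}).
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Apart from textbook facts about planar graphs, we use only the following result of Da Lozzo, Dujmovi\'c, Frati, Mchedlidze, and Roselli \cite[Theorem~1]{DaLozzo}, which is also the starting point of \cite{DM}.\footnote{It is stated in \cite{DaLozzo} for open curves whose ends are accessible from the unbounded region. To pass to that form, send to infinity a point of the Jordan curve that lies inside a face, and delete a short arc around that point.}

\begin{thm}[\cite{DaLozzo}]\label{thm:curve}
Suppose that a Jordan curve passes through $k$ vertices of a triangulation $G$ and meets each edge, endpoints included, in at most one point. Then $G$ has a collinear set of size $k$.
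\end{thm}

Fix a triangulation $G$. The neighbours of a vertex $v$, in their order around $v$, form a cycle called the \emph{link} of $v$. A \emph{split} is a red/blue colouring of $V(G)$ in which each colour class has at least two vertices and induces a connected subgraph. An edge is \emph{mixed} if its ends have different colours.

By the duality between cycles and minimal edge cuts \cite[Section~4.6]{Diestel}, the mixed edges of a split are exactly the edges crossed by some cycle of $G^\star$. Conversely, the vertices on each side of a cycle of $G^\star$ induce a connected subgraph. If the cycle is longer than $\Delta$, then neither side is a single vertex, so the two sides form a split.

\subsection{Touched, Caressed, and Thin Vertices}

Given a split, a \emph{fan} of $v$ is a maximal path in the link of $v$ whose vertices all have the colour opposite to that of $v$. A fan may be a single vertex. It never contains the whole link, because $v$ has a neighbour of its own colour. Let $f(v)$ be the number of fans of $v$. We call $v$
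\begin{enumerate}
\item \emph{touched} if $f(v)\ge1$, that is, if $v$ is an end of a mixed edge;
\item \emph{caressed} if $f(v)=1$; and
\item \emph{thin} if $f(v)=2$ and $v$ has exactly two neighbours of its own colour.
\end{enumerate}
We write $\kappa$ for the number of caressed vertices.

\begin{lem}\label{lem:curve}
For every split, $G$ has a collinear set of size at least $\kappa/5$.
\end{lem}

\begin{proof}
By the Five Colour Theorem there is an independent set $S$ of at least $\kappa/5$ caressed vertices. View the dual cycle of the split as a Jordan curve. Let $v\in S$ have the fan $w_1,\ldots,w_r$, preceded on its link by $w_0$ and followed by $w_{r+1}$. The curve crosses the edges $w_0w_1,vw_1,\ldots,vw_r,w_rw_{r+1}$ consecutively, and it crosses no other edge at $v$. Between the first and last of these crossings, reroute it through the face $vw_0w_1$, the vertex $v$, and the face $vw_rw_{r+1}$.

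No face has two vertices in $S$, so we can do this for all $v\in S$ simultaneously. The resulting Jordan curve contains $S$ and meets each edge at most once, so Theorem~\ref{thm:curve} applies.
\end{proof}

If few vertices are caressed, then nearly all touched vertices are thin:

\begin{lem}\label{lem:count}
For every split, the sum of $f(v)$ over all vertices $v$ that are not thin is at most $7\kappa$.
\end{lem}

\begin{proof}
The link of $v$ contains $2f(v)$ mixed edges and every edge lies in exactly two links, so there are $\sum_v f(v)$ mixed edges. Let $U$ be the set of touched vertices, and let $g(v)$ be the number of neighbours of $v$ in $U$ that have the colour of $v$. The planar graph $G[U]$ has $\sum_{v\in U}(f(v)+g(v)/2)$ edges. By Euler's Formula this is at most $3|U|$, so
\[
   \sum_{v\in U}\bigl(2f(v)+g(v)-6\bigr)\le 0 .
\]
On the link of $v\in U$, the fans alternate with $f(v)$ paths in the colour of $v$, and the ends of these paths are touched. Hence $g(v)\ge f(v)$, with equality only if each of these paths is a single vertex.

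The summand is therefore at least $-3$ if $v$ is caressed, and it is $0$ if $v$ is thin. For every other $v\in U$ it is at least $f(v)/2$, because either $f(v)=2$ and $g(v)\ge3$, or $g(v)\ge f(v)\ge3$. So the values of $f$ on these other vertices add up to at most $6\kappa$. The caressed vertices contribute $\kappa$ more.
\end{proof}

\subsection{Two-Vertex Surgery}

A \emph{wedge} is a pair $(a,P)$ in which $P$ is a fan of $a$ with at least two vertices. The vertices of the wedge are $a$ and those of $P$, so there are at most $\Delta$ of them.

\begin{lem}\label{lem:swap}
Let $(a,P)$ be a wedge whose vertices are all thin, and suppose that $\deg(a)\ge6$. Then, for some $b\in P$, exchanging the colours of $a$ and $b$ gives a split with fewer mixed edges.
\end{lem}

\begin{proof}
Let $R$ and $B$ be the subgraphs induced by the red and blue vertices, and say that $a$ is red. Take a shortest path in $B$ from $P$ to the other fan of $a$. An internal vertex of $P$ has both of its blue neighbours in $P$, so this path starts at an end $b$ of $P$. Together with $P$ and two edges at $a$, it forms a cycle $Z$. The only red vertex of $Z$ is $a$, and the neighbours of $b$ along $Z$ are the two blue neighbours of $b$. Below, all fans refer to the colouring before the exchange.

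\emph{The new blue class is connected.} Each component of $B-b$ contains a blue neighbour of $b$, and the path $Z-b$ joins both of these neighbours to $a$.

\emph{The new red class is connected.} As an end of $P$, the vertex $b$ forms a face with $a$ and a red neighbour of $a$. Thus the fan of $b$ that contains $a$ has a second vertex, and both fans of $b$ meet $R-a$. The edges from $b$ to its two fans leave $b$ on opposite sides of $Z$. Since $R-a$ is disjoint from $Z$, it follows that $b$ has neighbours in two different components of $R-a$. There are no further components, because $a$ has only two red neighbours.

\emph{There are fewer mixed edges.} We have just seen that $b$ has at least three red neighbours, and $a$ has at least four blue ones. So, before the exchange, at least $3+4-1=6$ mixed edges are incident to $a$ or $b$. Afterwards there are five, namely $ab$ and the four edges at $a$ or $b$ that were not mixed before. All other edges are unaffected, as are the sizes of the colour classes.
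\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell\le\Delta$, then a single vertex is a large enough collinear set. Otherwise, a longest cycle of $G^\star$ gives a split with $\ell$ mixed edges. These edges form a bipartite planar graph on the touched vertices, so at least $\ell/2$ vertices are touched. \emph{Among all splits with at least $\ell/2$ touched vertices, choose one with the fewest mixed edges.}

Mark every vertex that is not thin. Also, whenever a vertex has exactly one neighbour of the opposite colour, mark that neighbour. A vertex with exactly one such neighbour is caressed, so the second rule marks at most $\kappa$ thin vertices. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:marked}
   \sum_{x\text{ marked}} f(x)\le 7\kappa+2\kappa=9\kappa .
\end{equation}

We claim that every touched vertex $v$ belongs to a wedge that has a marked vertex. Choose a wedge $(a,P)$ containing $v$ as follows.
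\begin{enumerate}
\item If every fan of $v$ has at least two vertices, let $a=v$ and let $P$ be any of its fans.
\item If some fan of $v$ is a single vertex $a$, let $P$ be the fan of $a$ that contains $v$. It also contains the third vertices of the two faces at the edge $av$, so it has at least three vertices.
\end{enumerate}
Suppose that no vertex of this wedge is marked. Then all of its vertices are thin. In either case the two fans of $a$ have at least four vertices in total, so $\deg(a)\ge6$. Exchange the colours of $a$ and $b$ as in Lemma~\ref{lem:swap}. The edge $ab$ stays mixed, so $a$ and $b$ stay touched. Any other touched vertex loses at most one neighbour of the opposite colour, either $a$ or $b$. That neighbour is unmarked, so it was not the only one. Thus every touched vertex stays touched while the number of mixed edges drops. This contradicts the choice of the split and proves the claim.

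A vertex $x$ belongs to at most $3f(x)$ wedges $(a,P)$. Indeed, at most $f(x)$ of them have $a=x$. If instead $x\in P$, then $x$ and $a$ form a face with another vertex of $P$, which has the colour of $x$. So $a$ is one of the at most $2f(x)$ ends of fans of $x$, and $a$ and $x$ determine $P$.

By \eqref{eq:marked}, at most $27\kappa$ wedges have a marked vertex. They have at most $\Delta$ vertices each and they cover all touched vertices, so $27\kappa\Delta\ge\ell/2$. Lemma~\ref{lem:curve} now gives a collinear set of size at least $\kappa/5\ge\ell/(270\Delta)$.
\end{proof}

\section{Discussion}

Dujmovi\'c and Morin \cite{DM} conjectured that a dual cycle of length $\ell$ always yields a collinear set of size $\Omega(\ell)$. The following example, which plays no part in the proof above, shows that this is false. It uses the familiar recursive substitution into cubic graphs (see \cite{GW}) and the passage from lines to dual cycles in \cite{RV}.

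\begin{prop}\label{prop:example}
For infinitely many $n$, there is an $n$-vertex triangulation with a Hamiltonian dual in which every collinear set has size $O(n/\log n)$.
\end{prop}

\begin{proof}
Tutte's graph \cite{Tutte} is obtained from $K_4$ by replacing three vertices with 15-vertex fragments. Each fragment forces any Hamiltonian cycle to use the edge joining it to the fourth vertex. Replace only two vertices in this way. The result $K$ has an edge $e$, the third edge at the fourth vertex, that lies in no Hamiltonian cycle. However, $K$ has 32 vertices, and all 3-connected cubic planar graphs with fewer than 38 vertices are Hamiltonian \cite{HM}. Fix a vertex $r$ of $K$ that is not an end of $e$.

Let $D_0=K_4$. Form $D_{i+1}$ by replacing each vertex $u$ of $D_i$ with a copy $K_u$ of $K-r$, the three edges at $u$ taking the place of those at $r$. These graphs are cubic, planar, and 3-connected. We keep them Hamiltonian by matching up the edges at $u$ and $r$ that are omitted by fixed Hamiltonian cycles of $D_i$ and $K$. Stop at $D_k$, which has $N=4\cdot31^k$ vertices. For $u\in V(D_i)$, let $X_u$ be the set of its $31^{k-i}$ descendants in $D_k$. If $i<k$, let $e_u$ be the edge of $D_k$ arising from the copy of $e$ in $K_u$, and give it weight $|X_u|/31$. All other edges have weight zero, so the total weight is $kN/31$.

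We claim that every cycle $C$ of $D_k$ has weight at most $2N$. Suppose that $C$ uses $e_u$. If $V(C)\subseteq X_u$, then $X_u$ is the smallest descendant set containing $V(C)$. This happens for at most one $u$ and contributes at most $N$. Otherwise, shrink each $X_w$ with $w\in V(K_u)$ to a vertex, and do the same with the complement of $X_u$. This turns $D_k$ into the cubic graph $K$, and $C$ into a cycle through $e$ and $r$. That cycle misses some $w\in V(K_u)$. So $C$ avoids $X_w$, whose size is the weight of $e_u$. Since $C$ meets $X_u$, the set $X_w$ is maximal among the descendant sets that $C$ avoids. The sets obtained from different $u$ are therefore disjoint, and the claim follows.

Let $G_0$ be the triangulation dual to $D_k$. For each edge $xy$ of $G_0$ whose dual has weight $t$, repeat the following $t$ times: insert a vertex of degree 3 into a face incident to $xy$. Each insertion replaces a dual vertex by a triangle, which preserves Hamiltonicity. The final triangulation has $n=\Theta(kN)$ vertices, so $N=\Theta(n/\log n)$.

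Take a crossing-free straight-line drawing of it and a line $L$. If $L$ contains three of the vertices inserted at $xy$, then two of them, $p$ and $q$, lie on the same side of the line through $x$ and $y$. The triangles $xyp$ and $xyq$ do not cross, so they are nested, and $L$ strictly separates $x$ from $y$. A slight translate of $L$ that avoids all vertices still crosses every such edge $xy$. The edges of $G_0$ that it crosses, if there are any, are dual to a cycle of $D_k$. By the claim, at most $2N$ vertices were inserted at these edges. Hence $L$ contains at most $|V(G_0)|+2|E(G_0)|+2N=O(N)$ vertices.
\end{proof}

In these examples $\ell=2n-4$ and $\Delta<n$. So the factor $\Delta$ in Theorem~\ref{thm:main} cannot be replaced by any function in $o(\log\Delta)$. We do not know whether it can be replaced by a power of $\log\Delta$.

\end{document}
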